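\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DEF}{\slshape}

\title[Long cycles through prescribed vertices]{A tight Erd\H{o}s-P\'osa function for long cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every graph $G$, every set $S$ of its vertices and all positive integers $k$ and $\ell$, either $G$ has $k$ vertex-disjoint cycles of length at least $\ell$ that meet $S$, or $O(k\ell + k \log k)$ vertices suffice to destroy all such cycles. This bound is optimal up to a constant factor. It improves the bound $O(\ell \cdot k \log k)$ of Bruhn, Joos and Schaudt (J.\ Graph Theory, 2018) and answers a question of Mousset, Noever, \v{S}kori\'c and Weissenberger (J.\ Combin.\ Theory Ser.\ B, 2017). The same proof gives the optimal bound $O(k \log k)$ for the cycles that meet each of two prescribed sets.
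\end{abstract}

\maketitle

\section{Introduction}

Consider a family $\mathcal{F}$ of cycles in a graph $G$. Two kinds of objects are attached to it:

\begin{itemize}
\item a {\DEF packing} is a collection of vertex-disjoint members of $\mathcal{F}$;
\item a {\DEF transversal} is a set of vertices of $G$ that meets every member of $\mathcal{F}$.
\end{itemize}

No packing is larger than a transversal. Erd\H{o}s and P\'osa \cite{EP} found an approximate converse for the family of all cycles: if there is no packing of size $k$, then there is a transversal of size $O(k \log k)$. A bound of this type is called an {\DEF Erd\H{o}s-P\'osa function}. Two much studied variants of their theorem ask for the cycles to be long, or to be {\DEF $S$-cycles}, that is, to contain a vertex of a prescribed set $S$.

We determine the order of magnitude of the Erd\H{o}s-P\'osa function when both constraints are imposed.

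\begin{theorem}
\label{thm:main}
There is a function $f(k,\ell) = O(k\ell + k \log k)$ with the following property. If $k$ and $\ell$ are positive integers, $G$ is a graph and $S \subseteq V(G)$, then the $S$-cycles of $G$ of length at least $\ell$ admit

\begin{itemize}
\item a packing of size $k$, or
\item a transversal of size at most $f(k,\ell)$.
\end{itemize}
\end{theorem}

For $S = V(G)$, the bound $O(\ell \cdot k^2)$ of Birmel\'e, Bondy and Reed \cite{BBR} was lowered to $O(\ell \cdot k \log k)$ by Fiorini and Herinckx \cite{FH}, and then to $O(k\ell + k\log k)$ by Mousset, Noever, \v{S}kori\'c and Weissenberger \cite{MNSW}. For arbitrary $S$ and no constraint on the length, Kakimura, Kawarabayashi and Marx \cite{KKM} gave a first bound, which Pontecorvi and Wollan \cite{PW} improved to $O(k \log k)$. For both constraints together, the best bound that we know of is $O(\ell \cdot k \log k)$, due to Bruhn, Joos and Schaudt \cite{BJS}. (Induced packings of these cycles were recently studied by Ahn and Kwon \cite{AK}.) In the conclusion of \cite{MNSW}, Mousset et al.\ ask whether their bound extends to $S$-cycles. Theorem \ref{thm:main} says that it does. Complete graphs and cubic graphs of large girth show that the bound is optimal up to a constant factor, even when $k$ and $\ell$ both vary \cite{MNSW}.

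We derive Theorem \ref{thm:main} from a statement in which lengths play no role. By a {\DEF colouring} of $G$ we mean an arbitrary assignment of colours to its edges, with any number of colours. Given two colourings, we call a cycle {\DEF mixed} if it is monochromatic in neither of them.

\begin{theorem}
\label{thm:mixed}
There is a function $g(k) = O(k \log k)$ such that, for every positive integer $k$ and every graph with two colourings, the mixed cycles admit a packing of size $k$ or a transversal of size at most $g(k)$.
\end{theorem}

This has a second consequence.

\begin{corollary}
\label{cor:two}
For every positive integer $k$, every graph $G$ and all $S_1, S_2 \subseteq V(G)$, the cycles that meet both $S_1$ and $S_2$ admit a packing of size $k$ or a transversal of size at most $g(k) = O(k \log k)$.
\end{corollary}

That these cycles have an Erd\H{o}s-P\'osa function at all was proved by Huynh, Joos and Wollan \cite{HJW}. Their proof goes through an extension of the Flat Wall Theorem and gives a far larger function. Our bound is optimal up to a constant factor, already for $S_1 = S_2 = V(G)$. It is well known that nothing of the sort holds for three sets, and hence for three colourings: in a large square grid, the cycles that meet the left, top and right sides pairwise intersect, and have no small transversal.

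Let us say where the ideas come from. We follow the plan of Fiorini and Herinckx \cite{FH}, which builds on Simonovits' proof \cite{Sim} of the Erd\H{o}s-P\'osa theorem. They first discard the cycles of length between $\ell$ and $2\ell$. They then take an extremal subgraph of maximum degree at most $3$ all of whose cycles are long. If this subgraph has many vertices of degree $3$ then it contains a large packing, and otherwise it yields a small transversal. The product $\ell \cdot k \log k$ arises because the transversal contains a ball of radius $\ell/2$ around each vertex of degree $3$.

We keep both the gap in the cycle lengths and the extremal subgraph. The gap turns the length constraint into a colouring. The subgraphs in which every cycle is mixed are the common independent sets of two matroids, and so the matroid intersection theorem provides a transversal with one vertex per independent cycle of the extremal subgraph. (For two disjoint prescribed sets of edges, this step is essentially Tutte's linking theorem \cite{Tutte}.) What is lost is the bound on the degrees. The main work is to recover it, by repeatedly averaging two such subgraphs whose vertices of large degree are different.

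Section \ref{sec:preliminaries} collects the tools. Theorems \ref{thm:main} and \ref{thm:mixed} and Corollary \ref{cor:two} are proved in Section \ref{sec:proof}. We make no attempt to optimize the constants.

\section{Preliminaries} \label{sec:preliminaries}

Graphs are finite and simple. The length of a path or cycle $Q$ is denoted by $|Q|$. For a subgraph $H$, an {\DEF $H$-path} is a path with two distinct ends in $H$ that has no other vertex and no edge in $H$. We write $c(H)$ for the number of components of $H$, and
$$
\beta(H) := |E(H)| - |V(H)| + c(H)
$$
for the least number of edges whose deletion turns $H$ into a forest. Deleting an edge decreases $\beta$ by one, unless the edge is a bridge, in which case $\beta$ does not change.

We need two classical results.

\begin{lemma}[Erd\H{o}s and P\'osa \cite{EP}]
\label{lem:EP}
There is a function $\varphi(k) = O(k \log k)$ such that every graph without $k$ vertex-disjoint cycles can be made a forest by deleting at most $\varphi(k)$ vertices.
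\end{lemma}

\begin{lemma}[Edmonds \cite{Edm}]
\label{lem:edmonds}
For any two matroids on a set $E$, with rank functions $r_1$ and $r_2$, there are a common independent set $I$ and a partition $E = E_1 \cup E_2$ such that $|I| = r_1(E_1) + r_2(E_2)$.
\end{lemma}

Given $\ell$, a cycle is {\DEF short} if it has fewer than $\ell$ edges, and {\DEF long} if not. The next lemma is where the gap in the cycle lengths is used. Its rerouting step is similar to one in \cite{MNSW}.

\begin{lemma}
\label{lem:gap}
Let $G$ be a graph and $S \subseteq V(G)$. Suppose that no $S$-cycle has its length in $[\ell,5\ell]$. Then $G$ has a colouring in which an $S$-cycle is monochromatic if and only if it is short.
\end{lemma}

\begin{proof}
We start with an observation. If a cycle $Q$ shares an edge with a short $S$-cycle $C$, then $Q \cup C$ contains an $S$-cycle whose length is in $[\,|Q|/2, |Q| + \ell\,]$. Indeed, if $Q$ meets $S$ then we take $Q$ itself. Otherwise $C$ contains a $Q$-path through a vertex of $S$, and we close this path with the longer of the two arcs of $Q$ between its ends.

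Call a subgraph $B$ of $G$ {\DEF tame} if it is $2$-connected, meets $S$ and contains no long $S$-cycle. In a $2$-connected graph, any vertex and any edge lie on a common cycle. So each edge of a tame subgraph $B$ lies on a short $S$-cycle of $B$, and the observation shows that:
\begin{enumerate}[(i)]
\item every cycle of $B$ has length less than $2\ell$;
\item no cycle of $G$ that has an edge in $B$ has its length in $[2\ell,4\ell]$.
\end{enumerate}

We claim that if $B$ is tame and $P$ is a $B$-path with $|P| < \ell$, then $B \cup P$ is tame. This graph is $2$-connected and meets $S$. By the hypothesis of the lemma, it suffices to show that all its cycles have length less than $2\ell$.

Let $u$ and $v$ be the ends of $P$. They lie on a common cycle of $B$, so by (i) there is a $u$--$v$ path $R$ in $B$ with $|R| < \ell$. Suppose that $B \cup P$ has a cycle of length at least $2\ell$. By (i), it has the form $P \cup Q$, where $Q$ is a $u$--$v$ path in $B$. Choose such a cycle so that $Q$ has as few edges outside $R$ as possible. As $|P| + |R| < 2\ell$, we have $Q \neq R$, and hence $R$ contains a $Q$-path $R'$. Let $Q'$ be the subpath of $Q$ between the ends of $R'$. Then $Q' \cup R'$ is a cycle of $B$. Therefore $|Q'| < 2\ell$, and $Q'$ has an edge outside $R$. Replacing $Q'$ by $R'$ in $Q$ gives a $u$--$v$ path $Q''$ in $B$ with fewer edges outside $R$, so $|P| + |Q''| < 2\ell$. It follows that $|P| + |Q| < 4\ell$, which contradicts (ii). The claim is proved.

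Now take as colour classes the parts of the finest partition of $E(G)$ in which each short $S$-cycle lies within one part. Short $S$-cycles are then monochromatic. A class with more than one edge is the edge set of a union $C_1 \cup \dots \cup C_p$ of short $S$-cycles, ordered so that each $C_j$ with $j > 1$ shares an edge with an earlier one. The cycle $C_1$ is tame, and adding $C_j$ to $C_1 \cup \dots \cup C_{j-1}$ amounts to adding, one after the other, some paths as in the claim. Hence the union is tame, and no long $S$-cycle is monochromatic.
\end{proof}

Our last tool rounds the average of two common independent sets while respecting a few upper bounds. Counting tight constraints along a chain, as we do below, is a standard technique; see Lau, Ravi and Singh \cite{LRS}. Related rounding problems with several budgets are treated in \cite{CVZ,GRSZ}. For us it is essential that the loss depends only on the sets that carry the bounds, and not on the size of the independent sets.

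\begin{lemma}
\label{lem:rounding}
Let $I_1$ and $I_2$ be common independent sets of two matroids $M_1$ and $M_2$ on a set $E$. Let $A_1, \ldots, A_m$ be subsets of $E$ with union $W$, and let $q$ be a positive integer. Then there is a common independent set $I$ such that
$$
|I \cap A_j| \leqslant b_j := \frac{|I_1 \cap A_j| + |I_2 \cap A_j|}{2} \qquad \text{for } j = 1, \ldots, m,
$$
and
$$
|I| \geqslant \frac{|I_1| + |I_2|}{2} - (q+6)m - \frac{2|W|}{q}\ .
$$
\end{lemma}

\begin{proof}
Let $r_i$ be the rank function of $M_i$, and write $x(T) := \sum_{e \in T} x_e$. Consider the polytope of all nonnegative $x \in \R^E$ such that
$$
x(T) \leqslant r_i(T) \quad (T \subseteq E,\ i = 1,2), \qquad x(A_j) \leqslant b_j \quad (j = 1, \ldots, m)\ .
$$
It contains the average of the characteristic vectors of $I_1$ and $I_2$. So it has a vertex $x$ with $x(E) \geqslant (|I_1| + |I_2|)/2$. We delete the elements $e$ with $x_e = 0$, keeping the numbers $b_j$ unchanged. Then $x$ is still a vertex, and all its coordinates are positive. Let $I_0 := \{e \in E \mid x_e = 1\}$ and $F := E \setminus I_0$.

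Fix $i \in \{1,2\}$ and call $T$ {\DEF tight} if $x(T) = r_i(T)$. By submodularity, the tight sets are closed under union and intersection. Take a maximal chain $\emptyset = T_0 \subset T_1 \subset \dots \subset T_s$ of tight sets, and call the sets $T_h \setminus T_{h-1}$ the {\DEF cells} of $M_i$. They have three properties.
\begin{enumerate}[(i)]
\item Every tight set $T$ is a union of cells. Indeed, by maximality, the tight set $T \cup T_s$ equals $T_s$, and the tight set $T_{h-1} \cup (T \cap T_h)$ equals $T_{h-1}$ or $T_h$.
\item Any set of elements taken from distinct cells is independent in $M_i$. Indeed, if $e \in T_h \setminus T_{h-1}$ then $r_i(T_{h-1} \cup \{e\}) \geqslant x(T_{h-1}) + x_e > r_i(T_{h-1})$, so $T_{h-1}$ does not span $e$.
\item For every cell $P$, the number $x(P)$ is a positive integer.
\end{enumerate}
By (i) and (iii), the cells of size $1$ are exactly the sets $\{e\}$ with $e \in I_0$. The other cells are contained in $F$. Let $n_i$ be their number. By (iii), each cell $P$ of size $2$ has $x(P) = 1$.

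Since $x$ is a vertex, the constraints that it satisfies with equality have rank $|E|$. By (i), this rank is at most $|I_0| + n_1 + n_2 + m$. Therefore
$$
(|F| - 2n_1) + (|F| - 2n_2) \leqslant 2m\ .
$$
Here $|F| - 2n_i$ is the sum of $|P| - 2$ over the cells $P \subseteq F$ of $M_i$, plus the number of elements in no cell of $M_i$. As $|P| \leqslant 3(|P|-2)$ for $|P| \geqslant 3$, at most $3(|F| - 2n_i)$ elements of $F$ lie outside the cells of size $2$ of $M_i$. So all but at most $6m$ elements of $F$ lie in a cell of size $2$ of each matroid.

We view these elements as the edges of a bipartite multigraph $\Lambda$, whose two sides are the cells of size $2$ of $M_1$ and of $M_2$. Its components are paths and cycles, and $x$ is a fractional matching of $\Lambda$. By (ii), the union of $I_0$ and any matching of $\Lambda$ is a common independent set.

In each component that has $w > q$ edges in $W$, we delete $\lceil w/q \rceil \leqslant 2w/q$ edges so that every remaining piece has at most $q$ edges in $W$. Let $\Lambda_1, \ldots, \Lambda_p$ be the components of the resulting multigraph, and $F'$ its edge set. Then
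\begin{equation}
\label{eq:loss}
|I_0| + x(F') \geqslant x(E) - 6m - 2|W|/q\ .
\end{equation}

Now we set up a second linear program, with a variable $\lambda_{a,K} \geqslant 0$ for each $a \in \{1,\ldots,p\}$ and each matching $K$ of $\Lambda_a$, possibly empty. It maximizes $\sum_{a,K} \lambda_{a,K} |K|$ subject to
$$
\sum_K \lambda_{a,K} = 1 \quad \text{for all } a, \qquad
|I_0 \cap A_j| + \sum_{a,K} \lambda_{a,K} |K \cap A_j| \leqslant b_j \quad \text{for all } j\ .
$$
A fractional matching of a bipartite multigraph is a convex combination of matchings, so the optimum is at least $x(F')$. A basic optimal solution has at most $p + m$ positive variables, and at least one for each index $a$. Hence at most $m$ indices have more than one.

For each $a$, let $K_a$ be a largest matching $K$ with $\lambda_{a,K} > 0$. If $a$ has more than one positive variable, we remove from $K_a$ its at most $q$ elements in $W$. The set $I := I_0 \cup K_1 \cup \dots \cup K_p$ is a common independent set. It satisfies $|I \cap A_j| \leqslant b_j$ for all $j$, and $|I| \geqslant |I_0| + x(F') - qm$. The lemma follows from \eqref{eq:loss}.
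\end{proof}

\section{The proof} \label{sec:proof}

Let $G$ be a graph with two colourings $\chi_1$ and $\chi_2$, which its subgraphs inherit. We denote by $\tau(G)$ the minimum size of a transversal of the mixed cycles. A {\DEF frame} is a subgraph of $G$, possibly empty, all of whose cycles are mixed.

Let $M_i$ be the direct sum of the cycle matroids of the colour classes of $\chi_i$. A set of edges is independent in $M_i$ if and only if it contains no cycle that is monochromatic in $\chi_i$. Thus a subgraph is a frame if and only if its edge set is independent in both $M_1$ and $M_2$.

Our goal is a frame $H$ of bounded maximum degree with $\beta(H) \geqslant \tau(G)/2$. At first we ignore the degrees.

\begin{lemma}
\label{lem:frame}
There is a frame $H$ with $\beta(H) \geqslant \tau(G)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:edmonds} to $M_1$ and $M_2$ to obtain $I$, $E_1$ and $E_2$, and let $H := (V(G),I)$. Split each $E_i$ according to the colours of $\chi_i$, and then split each part into its connected components. This gives connected subgraphs $K_1, \ldots, K_p$ whose edge sets partition $E(G)$. Each of them is monochromatic in $\chi_1$ or in $\chi_2$, and
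$$
|I| = r_1(E_1) + r_2(E_2) = \sum_{j=1}^p \big(|V(K_j)| - 1\big)\ .
$$

Let $\Gamma$ be the bipartite graph with sides $V(G)$ and $\{K_1, \ldots, K_p\}$ in which each $K_j$ is adjacent to its own vertices. It has $|I| + p$ edges, $|V(G)| + p$ vertices and $c(G)$ components. Since $c(G) \leqslant c(H)$, we get
$$
\beta(\Gamma) = |I| - |V(G)| + c(G) \leqslant \beta(H)\ .
$$
Every edge of $\Gamma$ has an end in $V(G)$. So there is a set $X \subseteq V(G)$ with $|X| \leqslant \beta(H)$ such that $\Gamma - X$ is a forest.

It remains to check that $X$ is a transversal. Suppose that $C$ is a mixed cycle in $G - X$. It is contained in no single $K_j$, so it has a vertex $v$ whose two edges in $C$ belong to different subgraphs $K_a$ and $K_b$. Following the path $C - v$, we obtain a walk from $K_a$ to $K_b$ in $\Gamma - X - v$. As $v$ is adjacent to $K_a$ and $K_b$, there is a cycle in $\Gamma - X$, a contradiction.
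\end{proof}

The frame of Lemma \ref{lem:frame} may be useless for packing, since all its cycles may pass through one vertex. We now trade a small part of $\beta$ for a bound on the degrees.

\begin{lemma}
\label{lem:degree}
For every real $D > 0$, there is a frame $H$ of maximum degree at most $D$ with
$$
\beta(H) \geqslant \left(1 - \frac{4000}{\sqrt{D}}\right) \tau(G)\ .
$$
\end{lemma}

\begin{proof}
Fix $n$. We prove the statement for all graphs with at most $n$ vertices at once. If $D \geqslant n$, it follows from Lemma \ref{lem:frame}. So it suffices to assume the statement for $D$ and to prove it for $0.9D$. We may suppose that $D > 4000^2$, as otherwise the empty frame will do. Put
$$
t := \tau(G) \qquad \text{and} \qquad \alpha := 1 - 4000/\sqrt{D}\ ,
$$
so that $0 < \alpha < 1$.\medskip

\noindent \emph{Step 1. Choosing two frames.} Let $H_1$ be a frame of maximum degree at most $D$ with $\beta(H_1) \geqslant \alpha t$. By deleting edges, we may assume that $\beta(H_1) \leqslant t$. By then deleting all bridges and all isolated vertices, we may also assume that $H_1$ is bridgeless and that all its degrees are at least $2$. Let $U_1$ be the set of vertices of degree more than $D/10$ in $H_1$.

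The numbers $\deg_{H_1}(v) - 2$ with $v \in V(H_1)$ are nonnegative, and their sum is at most $2\beta(H_1) \leqslant 2t$. For $v \in U_1$, this number is at least $\deg_{H_1}(v)/2$. Hence the inequalities
\begin{equation}
\label{eq:heavy}
\sum_{v \in U_i} \deg_{H_i}(v) \leqslant 4t \qquad \text{and} \qquad |U_i| \leqslant \frac{40t}{D}
\end{equation}
hold for $i = 1$.

Next, $\tau(G - U_1) \geqslant t - |U_1|$. So $G - U_1$ has a frame $H_2$ of maximum degree at most $D$ with $\beta(H_2) \geqslant \alpha t - |U_1|$. As before, we may assume that $\beta(H_2) \leqslant t$, that $H_2$ is bridgeless and that all its degrees are at least $2$. Let $U_2$ be the set of vertices of degree more than $D/10$ in $H_2$. Then $U_1 \cap U_2 = \emptyset$, and \eqref{eq:heavy} holds for $i = 2$ as well. Moreover,
\begin{equation}
\label{eq:average}
\frac{\beta(H_1) + \beta(H_2)}{2} \geqslant \alpha t - \frac{20t}{D} \geqslant \alpha t - \frac{8t}{\sqrt{D}}\ .
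\end{equation}

Let $J := H_1 \cup H_2$ and $U := U_1 \cup U_2$, and let $W$ be the set of edges of $J$ with an end in $U$. A vertex $v \in U_i$ has at most $D/10$ edges in the other frame, so $\deg_J(v) \leqslant 2\deg_{H_i}(v)$. By \eqref{eq:heavy},
\begin{equation}
\label{eq:sizes}
|U| \leqslant \frac{80t}{D} \qquad \text{and} \qquad |W| \leqslant 16t\ .
\end{equation}
\smallskip

\noindent \emph{Step 2. Extending the frames.} Lemma \ref{lem:rounding} controls the number of edges of a frame, and not $\beta$. To pass from one to the other, we extend each $H_i$ until it is almost as connected as $J$, while using only about half of the edges at the vertices of large degree of the other frame.

Consider the bipartite multigraph whose sides are $U_2$ and the set of components of $H_2 - U_2$, and whose edges are the edges of $H_2$ with exactly one end in $U_2$. Like every multigraph, it has an orientation in which the indegree and the outdegree of each vertex differ by at most one. Let $F_2$ be the spanning subgraph of $H_2$ formed by the edges of $H_2 - U_2$ and the edges oriented towards $U_2$. Every vertex of $U_2$ has degree at most $(D+1)/2$ in $F_2$.

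Since $H_2$ is bridgeless, a component of $H_2 - U_2$ that sends an edge to $U_2$ sends at least two, and so it keeps at least one of them in $F_2$. Consequently, if an edge of $J$ is missing from the spanning subgraph $H_1 \cup F_2$, then each of its ends lies in a component of $H_1 \cup F_2$ that meets $U_2$. The components of $H_1 \cup F_2$ that avoid $U_2$ are therefore components of $J$, and
$$
c(H_1 \cup F_2) \leqslant c(J) + |U_2|\ .
$$

Starting from the graph $(V(J),E(H_1))$, we add edges of $F_2$ one at a time, each joining two different components, for as long as possible. Let $I_1$ be the final edge set. No cycle is created, so $(V(J),I_1)$ is a frame with the same value of $\beta$ as $H_1$. It has $c(H_1 \cup F_2)$ components. Define $F_1$ and $I_2$ in the same way, with the two indices exchanged. Then
\begin{equation}
\label{eq:extended}
|I_i| \geqslant \beta(H_i) + |V(J)| - c(J) - |U| \qquad \text{for } i = 1,2\ .
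\end{equation}

A vertex of $U_2$ is incident with at most $D/10 + (D+1)/2$ edges of $I_1$, and with at most $D/10 + D$ edges of $I_2$. The average of these two numbers is $0.85D + 1/4 \leqslant 0.9D$. The same bound on the average holds for the vertices of $U_1$.\medskip

\noindent \emph{Step 3. Averaging.} We apply Lemma \ref{lem:rounding} to the restrictions of $M_1$ and $M_2$ to $E(J)$, with the sets $I_1$ and $I_2$ and with $q := \lceil \sqrt{D}\, \rceil$. For each $u \in U$, we take as one of the sets $A_j$ the set of edges of $J$ incident with $u$. Let $I$ be the resulting common independent set, and let $H := (V(J),I)$.

The graph $H$ is a frame. By Step 2, the vertices of $U$ have degree at most $0.9D$ in $H$. The other vertices have degree at most $D/5$, even in $J$. Finally, we use $c(H) \geqslant c(J)$ and \eqref{eq:extended}, and then \eqref{eq:average}, \eqref{eq:sizes} and $q + 7 \leqslant 2\sqrt{D}$, to get
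\begin{align*}
\beta(H) &\geqslant |I| - |V(J)| + c(J)\\
&\geqslant \frac{\beta(H_1) + \beta(H_2)}{2} - (q+7)|U| - \frac{2|W|}{q}\\
&\geqslant \alpha t - \frac{8t}{\sqrt{D}} - \frac{160t}{\sqrt{D}} - \frac{32t}{\sqrt{D}}
\;=\; \left(1 - \frac{4200}{\sqrt{D}}\right) t\ .
\end{align*}
Since $4200 < 4000/\sqrt{0.9}$, this proves the statement for $0.9D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $D := 8000^2$ and $g(k) := 2D\,\varphi(k)$, where $\varphi$ is the function of Lemma \ref{lem:EP}. By Lemma \ref{lem:degree}, there is a frame $H$ of maximum degree at most $D$ with $\beta(H) \geqslant \tau(G)/2$. If $H$ has $k$ vertex-disjoint cycles, then they form the required packing, because every cycle of a frame is mixed. Otherwise, at most $\varphi(k)$ vertices meet all the cycles of $H$. Deleting the edges incident with these vertices leaves a forest. Hence
\[
\tau(G) \leqslant 2\beta(H) \leqslant 2D\,\varphi(k) = g(k)\ . \qedhere
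\]
\end{proof}

For $S \subseteq V(G)$, let $\chi_S$ be the colouring that gives each edge with an end in $S$ a colour of its own, and gives one further colour to all remaining edges. A cycle meets $S$ if and only if it is not monochromatic in $\chi_S$.

\begin{proof}[Proof of Corollary \ref{cor:two}]
Apply Theorem \ref{thm:mixed} to the colourings $\chi_{S_1}$ and $\chi_{S_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $f(k,\ell) := 5\ell(k-1) + g(k)$ has the stated property. Take a maximal collection of vertex-disjoint $S$-cycles with lengths in $[\ell,5\ell]$. If it has at least $k$ members, we are done. Otherwise, the set $Y$ of vertices that it covers has size at most $5\ell(k-1)$.

No $S$-cycle of $G - Y$ has its length in $[\ell,5\ell]$. Let $\chi$ be the colouring given by Lemma \ref{lem:gap} for the graph $G - Y$ and the set $S \setminus Y$. With respect to $\chi_{S \setminus Y}$ and $\chi$, the mixed cycles of $G - Y$ are precisely its long $S$-cycles. By Theorem \ref{thm:mixed}, they admit a packing of size $k$ or a transversal $X$ of size at most $g(k)$. In the second case, $X \cup Y$ meets every long $S$-cycle of $G$ and has size at most $f(k,\ell)$.
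\end{proof}

\end{document}
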